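# The height–discrepancy inequality for elliptic curves from Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main results of Baker and Petsche on small points of elliptic curves: the explicit height–discrepancy inequality, and equidistribution at every place. The central archimedean estimate follows from one application of Jensen's formula to a product of theta functions. It needs no heat equation and no lattice-point count. The constants 4 and 16/5 in the inequality improve to 2 and 2/5.

## 1. Introduction

### Statements

Let $E$ be an elliptic curve over a number field $k$, with invariant $j$ and Néron–Tate height $\hat h$ relative to the divisor $(O)$. Let $Z\subset E(\bar k)$ be a set of $N\ge1$ points. Write $\delta_Z$ for the uniform probability measure on $Z$, and put $\hat h(Z)=\frac1N\sum_{P\in Z}\hat h(P)$.

Choose a finite extension $K/k$ with $Z\subset E(K)$. For a place $v$ of $K$, let $|\cdot|_v$ extend a standard absolute value of $\mathbb Q$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The Weil height of $j$ is $h(j)=\sum_v n_v\log^+|j|_v$. Let $\lambda_v$ be the Néron function, recalled in §2, and put
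$$\Lambda_v(Z)=\frac1{N^2}\sum_{P\ne Q\in Z}\lambda_v(P-Q).$$

Baker and Petsche [BP] define the *local discrepancy* as follows. At a finite place,
$$D_v(Z)=\Lambda_v(Z)+\frac{\log^+|j|_v}{12N}.\tag{1}$$
At an infinite place, writing $\lambda=\lambda_v$,
$$D_v(Z)=\frac1{N^2}\sum_{P,Q\in Z}\lambda_{1/N}(P-Q),\qquad \lambda_t=\sum_{\chi\ne1}\hat\lambda(\chi)\,e^{-t/\hat\lambda(\chi)}\chi .\tag{2}$$
Here $\chi$ runs over the characters of $E(\mathbb C)$, and the Fourier coefficients $\hat\lambda(\chi)>0$ are computed in Lemma 1. The *global discrepancy* is $\mathcal D(Z)=\sum_v n_vD_v(Z)$. It does not depend on $K$.

**Theorem A.** For every set $Z\subset E(\bar k)$ of $N\geq 1$ points,
$$\mathcal D(Z)\le 2\hat h(Z)+\frac1N\Big(\frac12\log N+\frac1{12}h(j)+\frac25\Big).$$

Now fix a place $v_0$ of $k$ and a $k$-embedding $\bar k\hookrightarrow\mathbb C_{v_0}$. If $v_0$ is infinite, let $X=E(\mathbb C)$ and let $\mu$ be its Haar probability measure. If $v_0$ is finite, let $X$ be the Berkovich space of $E/\mathbb C_{v_0}$ and let $\mu$ be the uniform probability measure on its skeleton, which is a point or a circle.

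**Theorem B.** Let $P_n\in E(\bar k)$ be distinct points with $\hat h(P_n)\to0$, and let $Z_n$ be the $\operatorname{Gal}(\bar k/k)$-orbit of $P_n$. Then $\delta_{Z_n}\to\mu$ weakly on $X$.

### Previous results

Theorem A, with $4$ and $16/5$ in place of $2$ and $2/5$, is [BP, Theorem 8]. Theorem B is [BP, Theorem 1]. Its archimedean case is due to Szpiro, Ullmo and Zhang [SUZ]. Chambert-Loir [CL] proved the case of good reduction and, for bad reduction, equidistribution after retraction to the skeleton. Yuan [Y] proved a far more general theorem. Those three papers use Arakelov theory. Petsche [P] gave a quantitative treatment of finite places.

The hard part of [BP] is an explicit form of the Faltings–Elkies bound ([F], [L, VI.5]) that retains the term $D_v$. The simplest proof of it that I know in the literature is the appendix of [BP], which has four steps:

1. The heat kernel is shown to be nonnegative by the parabolic maximum principle.
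2. The terms $P\ne Q$ in (2) are bounded by integrating the heat kernel in time.
3. The terms $P=Q$ are bounded by counting lattice points, integrating by parts, and estimating the resulting integrals.
4. The outcome is compared with $j$ through an estimate of $q$-series with a tuned cutoff.

Wilms [W] gave another proof of the Faltings–Elkies bound, in any positive genus, using metrics on the determinant of cohomology. His bound has no discrepancy term.

### What is new

Steps 1–3 are replaced by the inequality "$\log|F(0)|$ is at most the mean of $\log|F|$" for a single entire function $F$ (Proposition 2). It treats diagonal and off-diagonal terms together, and every other step in that proposition is an identity. Step 4 keeps the two-case form it has in [BP], but a few lines of crude bounds suffice.

At finite places, Theorem B follows from a finite-cover argument. This replaces the reduction group, the countability of the residue field, and the analysis of limit measures in [BP].

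The overall plan of summing over pairs and using local positivity is that of [BP], following Hindry–Silverman [HS] and Baker–Rumely [BR]. Smearing point charges radially is an old idea in electrostatics [LN]. It is used for heights on $\mathbb P^1$ in [FRL] and for Green energies on spheres in [BL].

## 2. Standard facts

We use the explicit formulas for local heights and the description of the space $X$. None of these facts concerns discrepancy, and no result of [BP] is used.

**Heights.** The function $\hat h$ is a nonnegative, Galois-invariant quadratic form. Only finitely many points have bounded height and bounded degree (Northcott). For $O\neq P\in E(K)$ we have $\hat h(P)=\sum_vn_v\lambda_v(P)$, a finite sum [S, VI.2].

**Infinite places** [S, VI.3]. Write $E(\mathbb C)=\mathbb C/L$ with $L=\mathbb Z+\tau\mathbb Z$ and $b=\operatorname{Im}\tau\ge\sqrt3/2$. Put $z=x+iy$, $u=e^{2\pi iz}$, $q=e^{2\pi i\tau}$ and $B_2(t)=t^2-t+\frac16$. Then
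$$\lambda(z)=\pi b\,B_2(y/b)-\log\Big|(1-u)\prod_{n\ge1}(1-q^nu)(1-q^n/u)\Big|.\tag{3}$$
Also $j=E_4^3/\Delta$, where $E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n$ and $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$.

**Finite places** [S, VI.4]. These facts are needed only for Theorem B. Put $\ell=\log^+|j|_v$. For $P\ne Q$,
$$\lambda_v(P-Q)=\iota(P,Q)+\tfrac{\ell}{2}B_2\big(\{r(P)-r(Q)\}\big),\qquad \iota(P,Q)\ge0,\tag{4}$$
where $\{\cdot\}$ denotes the fractional part and the terms are as follows.

- If $\ell=0$, the second term is absent, and $\iota(P,Q)=\frac12\log^+|x(P-Q)|_v$ on a Weierstrass model with good reduction.
- If $\ell>0$, then $E(\mathbb C_v)=\mathbb C_v^\times/q^{\mathbb Z}$ and $r(u)=\log|u|_v/\log|q|_v\in\mathbb R/\mathbb Z$. If $P,Q$ have representatives $u,u'$ of equal absolute value, then $\iota(P,Q)=-\log|1-u/u'|_v$. Otherwise $\iota(P,Q)=0$.

The Berkovich space $X$ has the following structure ([B, Ch. 4]; see [P, §2] for an explicit account). It is compact and has a continuous retraction $r$ onto its skeleton $\Sigma$. If $\ell=0$, then $\Sigma$ is a point. If $\ell>0$, then $\Sigma=\mathbb R/\mathbb Z$ and $r$ extends the map above.

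The complement $X\setminus\Sigma$ is a disjoint union of open subsets, each an open Berkovich unit disc. Each disc has a coordinate $T$ such that its distinct $\mathbb C_v$-points satisfy
$$\iota(P,Q)=-\log|T(P)-T(Q)|_v.\tag{5}$$
(One can take a translate of the formal-group parameter.)

## 3. The archimedean estimate

Fix an infinite place and drop it from the notation. Define
$$\theta(z)=e^{\pi i\tau/6-\pi iz}\,(1-u)\prod_{n\ge1}(1-q^nu)(1-q^n/u).$$
This function is entire. Its zeros are simple and are exactly the points of $L$. Expanding $B_2$ in (3), and differentiating the product at $0$, gives
$$\lambda(z)=\frac{\pi y^2}{b}-\log|\theta(z)|,\qquad |\theta'(0)|=2\pi|\Delta|^{1/12}.\tag{6}$$

For $t>0$ put $s=2bt/\pi$, and denote the Gaussian average over the plane by
$$\langle\phi(w)\rangle=\frac1{\pi s}\int_{\mathbb C}\phi(w)\,e^{-|w|^2/s}\,dA(w),$$
where $dA$ is area measure. The first lemma is classical and only rewrites definition (2).

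**Lemma 1.** We have $\hat\lambda(\chi)>0$ for $\chi\ne1$, and $\lambda_t(z)=\langle\lambda(z+w)\rangle$ for all $z$.

*Proof.* For $0<y<b$, each factor in (3) has the form $1-\alpha e^{\pm2\pi ix}$ with $|\alpha|<1$. The logarithm of its modulus therefore has mean zero over $0\le x\le1$. As $\int_0^1B_2=0$, the function $\lambda$ has mean zero.

By (6), $\nabla^2\lambda=2\pi/b-2\pi\delta_0$ on the torus $\mathbb C/L$, which has area $b$. Let $\chi(z)=e^{2\pi i\,\xi\cdot(x,y)}$ be a nontrivial character. Pairing with $\bar\chi$ gives $-4\pi^2|\xi|^2\,b\,\hat\lambda(\chi)=-2\pi$. Thus $\hat\lambda(\chi)=1/(2\pi b|\xi|^2)$, and the series defining $\lambda_t$ converges uniformly.

The Fourier transform of the Gaussian is $\langle\chi(w)\rangle=e^{-\pi^2s|\xi|^2}=e^{-t/\hat\lambda(\chi)}$. Hence $z\mapsto\langle\lambda(z+w)\rangle$ has the same Fourier coefficients as $\lambda_t$. It is continuous, being the convolution of the integrable function $\lambda$ with a periodized Gaussian. So the two functions agree. ∎

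**Proposition 2.** Let $\gamma$ be Euler's constant. Every set $Z\subset\mathbb C/L$ of $N$ points satisfies
$$N\big(D(Z)-\Lambda(Z)\big)\le\frac12\log N-\frac1{12}\log|\Delta|-\frac12\log(8\pi b)+1+\frac\gamma2 .$$

*Proof.* Take $t=1/N$, lift $Z$ to points $z_1,\dots,z_N\in\mathbb C$, and set
$$F(w)=w^{-N}\prod_{m,n=1}^N\theta(z_m-z_n+w).$$
Exactly the $N$ diagonal factors vanish at $w=0$. So $F$ is entire, and
$$F(0)=\theta'(0)^N\prod_{m\ne n}\theta(z_m-z_n)\ne0.$$
By Jensen's formula, the mean of $\log|F|$ over any circle centred at $0$ is at least $\log|F(0)|$. The Gaussian is rotation invariant, so
$$\langle\log|F(w)|\rangle\ge\log|F(0)|.\tag{7}$$

Put $S=\frac\pi b\sum_{m,n}\big(\operatorname{Im}(z_m-z_n)\big)^2$. We have $\langle\operatorname{Im}w\rangle=0$ and $\frac\pi b\langle(\operatorname{Im}w)^2\rangle=\frac{\pi s}{2b}=\frac1N$. Therefore Lemma 1 and (6) give
$$\begin{aligned}
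N^2D(Z)&=S+N-N\langle\log|w|\rangle-\langle\log|F(w)|\rangle,\\
N^2\Lambda(Z)&=S+N\log|\theta'(0)|-\log|F(0)|.
\end{aligned}$$
All the averages converge absolutely, because $\lambda$ is periodic and locally integrable. Subtracting and using (7), we get
$$N\big(D(Z)-\Lambda(Z)\big)\le1-\langle\log|w|\rangle-\log|\theta'(0)|.$$
In polar coordinates,
$$\langle\log|w|\rangle=\frac12\int_0^\infty\log(sx)\,e^{-x}\,dx=\frac12\log\frac{2b}{\pi N}-\frac\gamma2 .$$
Substituting this and $|\theta'(0)|=2\pi|\Delta|^{1/12}$ finishes the proof. ∎

**Lemma 3.** We have $-\log|\Delta|\le\log^+|j|+\log1200$.

*Proof.* Since $j\Delta=E_4^3$, the claim is that $\max(|\Delta|,|E_4|^3)\ge1/1200$. Note that $|q|\le e^{-\pi\sqrt3}<1/200$.

If $|q|\ge10^{-3}$, then
$$|\Delta|\ge|q|\Big(1-24\sum_{n\ge1}|q|^n\Big)\ge10^{-3}\Big(1-\frac{24}{199}\Big)>\frac1{1200}.$$
If $|q|<10^{-3}$, then $\sigma_3(n)\le n^4\le16^{n-1}$ gives $|E_4-1|\le 240|q|/(1-16|q|)<\frac12$. Hence $|E_4|^3>\frac18$. ∎

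## 4. Proof of Theorem A

Since $b\ge\sqrt3/2$,
$$\tfrac1{12}\log1200-\tfrac12\log(8\pi b)+1+\tfrac\gamma2<0.6-1.5+1.3=\tfrac25 .$$
So at every infinite place, Proposition 2 and Lemma 3 give
$$D_v(Z)\le\Lambda_v(Z)+\frac1N\Big(\frac12\log N+\frac1{12}\log^+|j|_v+\frac25\Big).$$
Add these inequalities and the identities (1) with weights $n_v$. As $\sum_{v\mid\infty}n_v=1$, we obtain
$$\mathcal D(Z)\le\sum_vn_v\Lambda_v(Z)+\frac1N\Big(\frac12\log N+\frac1{12}h(j)+\frac25\Big).$$
Finally, $\hat h$ is a nonnegative quadratic form, so
$$\sum_vn_v\Lambda_v(Z)=\frac1{N^2}\sum_{P,Q\in Z}\hat h(P-Q)=2\hat h(Z)-\frac2{N^2}\,\hat h\Big(\sum_{P\in Z}P\Big)\le2\hat h(Z).\qquad∎$$

## 5. Proof of Theorem B

**Positivity.** At an infinite place, (2) reads
$$D_v(Z)=\sum_{\chi\ne1}\hat\lambda(\chi)\,e^{-1/(N\hat\lambda(\chi))}\Big|\int\chi\,d\delta_Z\Big|^2.\tag{8}$$
At a finite place, use (4) and the Fourier series $\frac12B_2(\{t\})=\sum_{m\ne0}e^{2\pi imt}/(2\pi m)^2$. The extra term in (1) supplies the diagonal values $\frac\ell2B_2(0)=\frac{\ell}{12}$, so
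$$D_v(Z)=\frac1{N^2}\sum_{P\ne Q}\iota(P,Q)+\sum_{m\ne0}\frac{\ell}{(2\pi m)^2}\Big|\int e^{2\pi imr}\,d\delta_Z\Big|^2.\tag{9}$$
The last sum is absent if $\ell=0$. Every term in (8) and (9) is nonnegative.

**From global to local.** By Northcott's theorem, $N_n=|Z_n|\to\infty$. Also $\hat h(Z_n)=\hat h(P_n)\to0$. Hence $\mathcal D(Z_n)\to0$ by Theorem A.

Let $d_n$ be the local discrepancy of $Z_n$ under the fixed embedding into $\mathbb C_{v_0}$. Compute $\mathcal D(Z_n)$ over a Galois extension $K/k$. The Galois group preserves $Z_n$ and permutes the places $v\mid v_0$ transitively, so $D_v(Z_n)=d_n$ at each of them. These places have total weight at least $1/[k:\mathbb Q]$. By positivity at the other places,
$$0\le d_n\le[k:\mathbb Q]\,\mathcal D(Z_n)\longrightarrow0 .$$

**The case of infinite $v_0$.** Fix $\chi\ne1$. Its coefficient in (8) is at least $\hat\lambda(\chi)e^{-1/\hat\lambda(\chi)}>0$, independently of $N$. So $\int\chi\,d\delta_{Z_n}\to0$, and Weyl's criterion gives $\delta_{Z_n}\to\mu$.

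**The case of finite $v_0$.** Let $f$ be continuous on $X$. Then $\int f\circ r\,d\delta_{Z_n}\to\int f\,d\mu$. This is trivial if $\Sigma$ is a point, and it follows from (9) and Weyl's criterion if $\Sigma$ is a circle. It remains to show that $\int g\,d\delta_{Z_n}\to0$ for $g=f-f\circ r$.

Let $\varepsilon>0$. Since $g$ vanishes on $\Sigma$, the compact set $C=\{|g|\ge\varepsilon\}$ lies in $X\setminus\Sigma$. Each unit disc of $X\setminus\Sigma$ is the increasing union of its open subdiscs $\{|T|<\rho\}$ with $0<\rho<1$. So finitely many such subdiscs, with a common radius $\rho<1$, cover $C$.

Suppose one of them contains $a_n$ points of $Z_n$. By (5) and the ultrametric inequality, any two of these points satisfy $\iota(P,Q)\ge\log(1/\rho)$. Then (9) gives
$$a_n(a_n-1)\log(1/\rho)\le N_n^2\,d_n ,$$
so $a_n/N_n\to0$. Hence $\delta_{Z_n}(C)\to0$. As $g$ is bounded, $\limsup_n|\int g\,d\delta_{Z_n}|\le\varepsilon$. Since $\varepsilon$ was arbitrary, the proof is complete. ∎

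## 6. Two remarks

These are not needed for the proofs above.

**The Faltings height.** Lemma 3 serves only to express the bound in terms of $j$, and Theorem B could be proved without it. Normalize the stable Faltings height as
$$h_F(E)=\sum_{v\nmid\infty}\frac{n_v}{12}\log^+|j|_v-\sum_{v\mid\infty}n_v\log\big(2\pi|\Delta(\tau_v)|^{1/12}b_v^{1/2}\big).$$
Since $1+\frac\gamma2+\frac12\log\frac\pi2<1.52$, summing Proposition 2 and (1) directly gives
$$\mathcal D(Z)\le2\hat h(Z)+\frac1N\Big(\frac12\log N+h_F(E)+1.52\Big).$$

**The coefficients $\frac12$ and $2$ are optimal.** By (1) and (8),
$$\mathcal D(Z)\ge\frac1{N^2}\sum_{P,Q\in Z}\hat h(P-Q)-\sum_{v\mid\infty}n_v\Lambda_v(Z).$$

First take $Z=E[m]$, so that $N=m^2$. At an infinite place, comparing Fourier coefficients gives $\sum_{R\in E[m]}\lambda(z+R)=\lambda(mz)$. Letting $z\to0$ gives $\sum_{R\ne O}\lambda(R)=-\log m$. Hence $\mathcal D(Z)\ge(\log N)/(2N)$, while $\hat h(Z)=0$.

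Next take $E/\mathbb Q$ with a rational point $P$ of infinite order, and let $Z=\{\pm nP\}$. Then $\mathcal D(Z)\ge2\hat h(Z)-\frac12\lambda_\infty(2nP)$. The points $2nP$ and $2(n+1)P$ cannot both be close to $O$. So the last term is bounded along an infinite sequence of $n$, while $\hat h(Z)\to\infty$.
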